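# Standard bubbles in hyperbolic three-space, up to a moment inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard clusters of up to four bubbles are now known to have least area in ℝ³. We derive an exact formula that carries this result toward hyperbolic three-space. It gives a sharp area inequality for every bounded cluster of two, three or four bubbles in ℍ³, with one explicit error term. The standard bubble is the unique minimizer among the clusters for which that term vanishes, and for two bubbles the term can be dropped. We do not remove it for three or four bubbles, but we reduce its removal to an inequality in finitely many real variables.

## 1. Introduction

In this paper we study the least area needed to enclose k ≤ 4 given volumes in ℍ³. The expected answer is the *standard bubble*, whose walls are pieces of spheres meeting at 120°. We fall short of proving this for all competitors. We prove it for those satisfying a condition on their centers of mass, and we isolate the finite-dimensional inequality that would finish the proof.

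Here is the recent history. Hass and Schlafly [HS] solved the problem of two equal volumes in ℝ³, and Hutchings, Morgan, Ritoré and Ros [HMRR] treated any two volumes. Sullivan [SM] conjectured that standard bubbles minimize for k ≤ n+1 volumes in ℝⁿ. Milman and Neeman [MN] proved this for k ≤ min(4,n), and Wang [W1] for k ≤ n. The full conjecture was settled in [W3], [X] and [C].

Less is known in hyperbolic space. Cotton and Freeman [CF] treated two equal volumes in ℍ³. Wang treated any two volumes in ℍⁿ [W1] and three areas in ℍ² [W2]. Milman and Xu [MX] showed that standard bubbles are stable.

A *cluster* Ω consists of k disjoint bounded sets of finite perimeter and positive volume, where 2 ≤ k ≤ 4. Boundedness is no restriction, since minimizers exist and are bounded [MN, Theorem 2.3]. The area P(Ω) counts each wall once. Write S(v) for the standard bubble with volume vector v, and I(v) for its area. We will see that I is C² and that

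$$B=-\tfrac32\nabla^2I(v)$$

is positive definite with nonnegative entries. For points p, q ∈ ℍ³ put

$$m_i=\int_{\Omega_i}\cosh d(p,\cdot),\qquad m_i^*=\int_{S_i(v)}\cosh d(q,\cdot),$$

where v is the volume vector of Ω. Define the *defect* of Ω by

$$\delta(\Omega)=\inf_{p,q}\ \frac12\sum_{i,j}B_{ij}\,m_i^*m_j^*\Big(\frac{m_i}{m_i^*}-\frac{m_j}{m_j^*}\Big)^2 .$$

It vanishes if m is proportional to m* for some choice of p and q. This imposes at most three equations on six unknowns.

Fix a base point. Each ideal point θ ∈ S² determines an upper half-space model with θ at infinity and the base point at height 1. In this model Ω is also a Euclidean cluster. Let D(θ) be its Euclidean area minus that of the Euclidean standard bubble with the same Euclidean volumes. Translating Ω upward by t gives a new hyperbolic cluster Ω^{θ,t}, which we call a *lift*. We write avg for the average over θ.

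**Theorem 1.** *Every cluster Ω in ℍ³ with volume vector v satisfies*

$$P(\Omega)-I(v)\ \ge\ \operatorname{avg}D(\theta)\ -\ 6\int_0^\infty t\,\operatorname{avg}\delta(\Omega^{\theta,t})\,dt .$$

*When k = 2 the last term may be omitted.*

We use the Euclidean theorem in the following form [W3, Theorem 1.1], [X, Theorem 1.2]: *for k ≤ 4 we have D(θ) ≥ 0, with equality only if Ω is a Euclidean standard bubble in that model.*

**Corollary 2.** *Among clusters with given volumes all of whose lifts have zero defect, the standard bubble is the unique one of least area.*

For k = 2, Theorem 1 strengthens the known double bubble theorem in ℍ³, since it bounds the hyperbolic excess area below by the average Euclidean excess.

The idea of following a cluster through its Möbius images, and of controlling first moments by concavity in a Gram matrix, comes from [W3] and [X]. On the sphere it leads to an elliptic inequality. In hyperbolic space the corresponding equation is a wave equation, so the maximum principle is lost. In dimension three a version of Kirchhoff's formula takes its place (Section 3). The moment problem becomes Lorentzian, and Section 4 treats it.

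## 2. Power diagrams

Let ⟨a,b⟩ = a₀b₀ − a₁b₁ − a₂b₂ − a₃b₃. Regard ℍ³ as the boundary of the convex set

$$\mathcal B=\{X:\langle X,X\rangle\ge1,\ X_0>0\}.$$

The *moments* of a cluster are the vectors M_i = ∫_{Ω_i} X. Thus m_i = ⟨M_i,p⟩.

Take future timelike *sites* c₁,…,c_k and real *heights* λ₁,…,λ_k, and put c₀ = 0, λ₀ = 0. Double subscripts on sites, heights and the functions ℓ below denote differences. Set

$$\ell_i=\lambda_i-\langle c_i,X\rangle,\qquad \varphi=\max_{0\le i\le k}\ell_i,\qquad K_i=\{\ell_i=\varphi\},\qquad \Phi=\int_{\mathbb H^3}\varphi .$$

The sets K_i ∩ ℍ³ for i ≥ 1 form a *power diagram*. We call it *regular* if the sites are linearly independent and all cells have positive volume. In that case each hyperplane ℓ_ij = 0 meets ℍ³ transversally.

On Γ_ij = K_i ∩ K_j define a measure μ_ij by dX = dμ_ij dℓ_ij. On Γ_ij ∩ ℍ³ define ν_ij by dV = dν_ij dℓ_ij, where dV is hyperbolic volume. Put f_ij = μ_ij(Γ_ij ∩ 𝓑), and define a symmetric k×k matrix F by

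$$b^TFb=\sum_{0\le i<j\le k}f_{ij}(b_i-b_j)^2,\qquad b_0=0 .$$

Since 𝓑 is connected, F is positive definite. Its off-diagonal entries are nonpositive, so F⁻¹ has nonnegative entries. Let A = (⟨c_i,c_j⟩) be the Gram matrix of the sites.

**Lemma 2.1.** *Near a regular diagram, Φ is a C² function of (A,λ). If V is the volume vector, then*

$$M_i=\sum_jF_{ij}c_j,\qquad d\Phi=V\cdot d\lambda-\tfrac12\operatorname{tr}(F\,dA).$$

*If a velocity ċ of the sites induces the velocity Ȧ, then*

$$\partial_A^2\Phi[\dot A,\dot A]=\sum_{i<j}\Big(\int\langle\dot c_{ij},X\rangle^2d\nu_{ij}+f_{ij}\langle\dot c_{ij},\dot c_{ij}\rangle\Big).\tag{1}$$

*Proof.* The Gram matrix determines the sites up to isometry. Differentiating under the integral gives

$$d\Phi=V\cdot d\lambda-\sum_i\langle M_i,dc_i\rangle .$$

The walls are transverse to ℍ³ and their boundaries are ν_ij-null. As in [X, Lemma 3.2], the coarea formula then shows that Φ is C², and that its second derivative along c + tċ is Σ∫⟨ċ_ij,X⟩² dν_ij.

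The divergence theorem for constant vector fields on K_i ∩ 𝓑 gives M_i = Σ_j f_ij c_ij. This proves the first two formulas. Along c + tċ the Gram matrix is A + tȦ + t²(⟨ċ_i,ċ_j⟩), so the chain rule gives (1). ∎

We next describe the half-space models. For θ ∈ S² put

$$s=\langle(1,\theta),X\rangle,\qquad \bar s=\langle(1,-\theta),X\rangle .$$

The half-space coordinates (y,z) satisfy s = 1/z and s̄ = (|y|²+z²)/z, and the remaining two components of X are y/z. For any vector c, write c⁺, c⁻, c^⊥ for its corresponding components. Then

$$z\ell_i=\lambda_iz-\tfrac12c_i^+(|y|^2+z^2)+c_i^\perp\cdot y-\tfrac12c_i^- .\tag{2}$$

Let G be the k×k matrix with diagonal entries 1 and all other entries 1/2. For λ ∈ (1,∞)^k the matrix λλᵀ − G has positive entries and signature (1,k−1). It is therefore the Gram matrix of independent future timelike sites. For these sites

$$\lambda_{ij}^2-\langle c_{ij},c_{ij}\rangle=1\qquad(0\le i<j\le k).$$

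By (2), this is the Voronoi description of a standard bubble [MN]. The resulting diagrams are exactly the Euclidean standard bubbles whose closures lie in z > 0. These are the hyperbolic standard bubbles.

**Lemma 2.2.** *The volume map λ ↦ v of the standard family is a diffeomorphism of (1,∞)^k onto (0,∞)^k. Moreover*

$$\nabla I=2\lambda,\qquad \nabla^2I=-\tfrac23F^{-1},\qquad I=3\operatorname{tr}(FA).$$

*In particular B = F⁻¹.*

*Proof.* On each wall |∇ℓ_ij| = 1, and linear functions u on ℍ³ satisfy Δu = 3u. Hence, as distributions,

$$\Delta\varphi=(\text{area on the walls})+3\varphi-3\sum_i\lambda_i\mathbf 1_{\Omega_i}.$$

Integrating against 1 gives P = 3Σ⟨c_i,M_i⟩ = 3 tr(FA). Integrating against s gives ∫_{walls} s = 3λ·M⁺.

By (2), lifting a standard bubble by t replaces λ by λ + tc⁺. Lifting multiplies the volume element by (1+ts)⁻³ and the area element by (1+ts)⁻². So at t = 0,

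$$\dot v=-3M^+=-3Fc^+,\qquad \dot P=-6\lambda\cdot M^+=2\lambda\cdot\dot v .$$

The vectors c⁺ span ℝ^k as θ varies. Therefore dv = −3F dλ and dP = 2λ·dv. The Jacobian is negative definite on a convex domain, so the volume map is injective.

It remains to see that the map is proper. Cell i lies in the ball U_i = {ℓ_i > 0}, whose radius r satisfies coth r = λ_i. Thus v_i → 0 as λ_i → ∞. Cell i also contains the part of U_i outside the other balls. On U_i ∩ U_j the vector c = c_i/λ_i + c_j/λ_j satisfies ⟨c,X⟩ < 2, and ⟨c,c⟩ ≥ 1. So U_i ∩ U_j lies in a ball of fixed radius, and v_i → ∞ as λ_i → 1. ∎

Let I_E(v) be the area of the Euclidean standard bubble with volumes v, which exists for every v by [M].

**Lemma 2.3.** *As t → ∞, the functions I_t(u) = t²I(t⁻³u) converge to I_E, and u·∇I_t(u) converges to (2/3)I_E(u), locally uniformly. The gradients ∇I_t are locally bounded, uniformly for large t.*

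*Proof.* Lift a Euclidean standard bubble of volumes u. This produces points u_t → u at which I_t(u_t) → I_E(u) and ∇I_t(u_t) = 2λ/t stays bounded. The functions I_t are concave and nonnegative. They are therefore locally uniformly Lipschitz, and they converge to I_E. Any limit of their gradients is a supergradient of I_E. Since I_E is homogeneous of degree 2/3, the claim about u·∇I_t follows. ∎

## 3. A formula for the excess area

For a cluster with volumes v and moments M_i, define

$$Q(\Omega)=\sum_{i,j}B_{ij}(v)\langle M_i,M_j\rangle,\qquad R(\Omega)=Q(\Omega)-\tfrac13I(v).$$

Both are invariant under isometries. By Lemmas 2.1 and 2.2, R vanishes on standard bubbles.

**Proposition 3.1.** *Every cluster satisfies*

$$P(\Omega)-I(v)=\operatorname{avg}D(\theta)+6\lim_{T\to\infty}\int_0^Tt\,\operatorname{avg}R(\Omega^{\theta,t})\,dt .$$

*Proof.* The Euclidean area element in the model θ is s⁻² times the hyperbolic one. At distance r from the base point,

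$$\operatorname{avg}s^{-2}=\frac12\int_{-1}^1(\cosh r-\tau\sinh r)^{-2}d\tau=1 .$$

So P(Ω) is the average of the Euclidean areas. The Euclidean volumes are E_i(θ) = ∫_{Ω_i} s⁻³. It therefore suffices to prove

$$\operatorname{avg}I_E(E)-I(v)=6\lim_{T\to\infty}\int_0^Tt\,\operatorname{avg}R\,dt .\tag{3}$$

Let ∇_θ and Δ_θ act on S². Then |∇_θs|² = s s̄ − 1 and Δ_θs = s̄ − s. Put u = 1 + ts. The volumes and moments of the lift are the following integrals over the original cells, where M^⊥ is given up to an irrelevant sign:

$$V=\int u^{-3},\quad M^+=\int s\,u^{-4},\quad M^-=\int(\bar s+2t+t^2s)\,u^{-4},\quad M^\perp=\int u^{-4}\,\nabla_\theta s .$$

Thus ∂_tV = −3M⁺ and ∇_θV = −3tM^⊥. Put N = ∫(s s̄ − 1)u⁻⁵. Direct calculation gives

$$\partial_tM^-=-2V-4N,\qquad \int(\bar s-s)u^{-4}=M^--2tV+(t^2-1)M^+ .$$

Substituting these into Δ_θV = −3t∫(s̄ − s)u⁻⁴ + 12t²N, we get

$$t^{-1}\Delta_\theta V=-3\,\partial_t(tM^-)+(t^2-1)\,\partial_tV .\tag{4}$$

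Now define

$$J(t)=\operatorname{avg}\big[(1-t^2)\,I(V)+3t\,\nabla I(V)\cdot M^-\big].$$

Using (4), and then integrating by parts on S², we find

$$\begin{aligned}J'(t)&=\operatorname{avg}\big[-2tI-t^{-1}\nabla I\cdot\Delta_\theta V-9t\,\nabla^2I[M^+,M^-]\big]\\&=t\operatorname{avg}\big[-2I-9\nabla^2I[M^+,M^-]+9\nabla^2I[M^\perp,M^\perp]\big].\end{aligned}$$

Since ⟨M_i,M_j⟩ = ½(M_i⁺M_j⁻ + M_i⁻M_j⁺) − M_i^⊥·M_j^⊥ and ∇²I = −(2/3)B, this says J′(t) = 6t avg R.

Clearly J(0) = I(v). As t → ∞, both t³V and t²M⁻ converge to E, uniformly in θ. By Lemma 2.3,

$$J(t)\to\operatorname{avg}\big[-I_E(E)+2I_E(E)\big].$$

This proves (3). ∎

## 4. Moments

We now bound R from below. The first lemma is a Lorentzian version of the Gram concavity of [W3] and [X]. The use of rotations to remove fluxes is taken from [W3], and the use of Brunn–Minkowski on lifted walls from [X].

For a velocity ċ of the sites, define the *fluxes*

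$$g_{ij}=\int_{\Gamma_{ij}\cap\mathcal B}\langle\dot c_{ij},X\rangle\,d\mu_{ij}=-g_{ji}.$$

**Lemma 4.1.** *At a regular diagram, suppose that Σ_j g_ij = 0 for all i. Then ∂²_AΦ[Ȧ,Ȧ] ≤ 0.*

*Proof.* We first arrange that every g_ij vanishes. Let L be skew with respect to ⟨·,·⟩. Adding Lc_i to ċ_i does not change Ȧ. The vector Lc_ij is tangent to Γ_ij, and ⟨Lc_ij,X⟩ is the derivative of ½(⟨X,X⟩ − 1) in that direction. The divergence theorem on Γ_ij ∩ 𝓑 therefore shows that the added flux is

$$\sum_l\mu_{ijl}\,(\alpha_{ij}+\alpha_{jl}+\alpha_{li}),\qquad \alpha_{ij}=\langle Lc_i,c_j\rangle .\tag{5}$$

Here μ_ijl is the integral of ½(⟨X,X⟩ − 1) over K_i ∩ K_j ∩ K_l ∩ 𝓑, with respect to dX/(dℓ_ij dℓ_il). It is symmetric in its indices, and it is positive exactly when that face meets the interior of 𝓑.

The sites are independent. So, up to terms β_i − β_j that do not affect (5), α can be any antisymmetric array. Formula (5) defines a symmetric positive semidefinite operator on such arrays. Its kernel consists of those α whose cyclic sums vanish on the triples with μ_ijl > 0.

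Such an α has the form β_i − β_j on the pairs with f_ij > 0. Indeed, a cycle of adjacent cells is traced by a loop in the convex interior of 𝓑. A generic contraction of this loop crosses only faces shared by at most three cells, so the sum of α around the cycle is zero.

The hypothesis now makes g orthogonal to the kernel, hence in the image. We may therefore assume that all g_ij vanish.

Fix a wall with f_ij > 0; the other walls contribute nothing to (1). For Z near 0, put

$$W(Z)=\int_{\Gamma_{ij}\cap(Z+\mathcal B)}\big(\langle X-Z,X-Z\rangle-1\big)\,d\mu_{ij}.$$

Up to a constant factor, W(Z) is the volume of the intersection of Γ_ij × ℝ² with the translate by Z of the solid hyperboloid in ℝ^{5,1}. By the Brunn–Minkowski inequality, W^{1/5} is concave.

In the direction e = ċ_ij we have W′(0) = −2g_ij = 0. Hence

$$0\ge W''(0)=2f_{ij}\langle e,e\rangle+2\int\langle e,X\rangle^2d\nu_{ij}.$$

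Summing over the walls and using (1) completes the proof. ∎

**Proposition 4.2.** *Every cluster satisfies R(Ω) ≥ −δ(Ω).*

*Proof.* Let F* = B⁻¹, c* and λ* belong to S(v), and put Q* = I(v)/3. Fix p and q. Move both clusters so that p = q = (1,0,0,0).

Let w be the vector of time components of c*. Then m* = F*w. Put d_i = w_i/m_i* > 0. Write the moments of Ω as (m,Z), where Z is a k×3 matrix. Since w = Bm*,

$$\sum_id_im_i^2-m^TBm=\frac12\sum_{i,j}B_{ij}m_i^*m_j^*\Big(\frac{m_i}{m_i^*}-\frac{m_j}{m_j^*}\Big)^2 .$$

It therefore suffices to prove

$$\sum_id_im_i^2-\operatorname{tr}(Z^TBZ)\ \ge\ Q^*.\tag{6}$$

*Step 1: a dual function.* For future causal sites with Gram matrix A, let h(A) be the infimum of Σ⟨c_i,M_i⟩ over clusters with volumes v. For timelike sites and any λ,

$$h(A)\ge\lambda\cdot v-\Phi(A,\lambda).\tag{7}$$

If the sites are also independent, the right side attains its maximum in λ. The maximizing diagram has volumes v, so it is regular and gives equality in (7).

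Testing with a fixed cluster in the rest frame of Σc_i gives 0 ≤ h(A) ≤ C(ΣA_ij)^{1/2}. In that frame the sites are bounded in terms of A, and h is an infimum of continuous functions of the sites. These two facts show that h is upper semicontinuous.

For a positive semidefinite k×k matrix Y, define

$$\psi(Y)=\sup_{a_i\ge\sqrt{Y_{ii}}}\Big[h(aa^T-Y)-\frac12\sum_i\frac{a_i^2}{d_i}+\frac12\operatorname{tr}(F^*Y)\Big].$$

The matrix aaᵀ − Y is the Gram matrix of the rows of (a,Y^{1/2}), which are future causal vectors in ℝ^{k,1}. Unless this matrix is zero, their span is Lorentzian of dimension at most 4, so it embeds in ℝ^{3,1}. The bound on h shows that the supremum is attained and that ψ is upper semicontinuous.

Put x = BZ and Y° = xxᵀ. Using Ω as a test cluster for the sites (a,x) gives

$$2\psi(Y^\circ)\le\sum_id_im_i^2-\operatorname{tr}(Z^TBZ).\tag{8}$$

Let Y* be the corresponding matrix for S(v). The same estimate gives 2ψ(Y*) ≤ Q*.

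*Step 2: ψ is convex on positive definite matrices.* Fix a positive definite Y and a maximizing a. The sites are then independent.

They are also timelike. Suppose some of them were null. Their cells could be moved toward the corresponding ideal points at a cost tending to zero, so h would equal its value for the remaining sites alone. Raise a_i by ε for each null site. This leaves the Gram matrix of the remaining sites unchanged. Since ⟨c_i,X⟩ ≥ ⟨c_i,c_i⟩^{1/2}, it raises h by at least a multiple of √ε, while the other terms change by O(ε). This contradicts maximality.

Choose λ giving equality in (7), and let F belong to the resulting regular diagram. Let Λ = diag(1/d_i). Stationarity in a gives Fa = Λa. The symmetric matrix F − Λ thus has nonpositive off-diagonal entries and a positive null vector. Hence

$$F-\Lambda\ge0 .\tag{9}$$

Let T be the projection of the unit time vector of ℝ^{k,1} onto the span of the sites. It is future timelike, and ⟨c_i,T⟩ = a_i.

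Given a symmetric matrix Ẏ, choose a site velocity inducing −Ẏ, and add to it the velocity ȧ_iT. The sum induces

$$\dot A=\dot aa^T+a\dot a^T-\dot Y .$$

The added fluxes are (ȧ_i − ȧ_j)∫⟨T,X⟩ dμ_ij, with ȧ₀ = 0. These weights are positive on a connected graph. We can therefore choose ȧ so that the hypothesis of Lemma 4.1 holds.

Now move along (Y + tẎ, a + tȧ) with λ fixed, and replace h by the right side of (7). This gives a C² function lying below t ↦ ψ(Y + tẎ) and touching it at t = 0. Along this path the second derivative of A is 2ȧȧᵀ. By Lemma 2.1, the second derivative of the touching function is

$$-\partial_A^2\Phi[\dot A,\dot A]+\dot a^T(F-\Lambda)\dot a .$$

This is nonnegative by Lemma 4.1 and (9). An upper semicontinuous function of one variable having such a lower support at every point is convex.

*Step 3: the slope at the standard bubble.* Taking a = w and λ = λ* gives a C² function lying below ψ near Y*. Its value at Y* is Q*/2. Its derivative there is zero, because the terms ½tr(F* dY) coming from −Φ and from the last summand cancel.

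Apply Step 2 to the segment from Y* + ε·Id to Y° + ε·Id. Let ε → 0 and use upper semicontinuity at the two ends. For small t > 0 this gives

$$\tfrac12Q^*+o(t)\le(1-t)\tfrac12Q^*+t\,\psi(Y^\circ).$$

Hence 2ψ(Y°) ≥ Q*. Together with (8), this proves (6). ∎

**Proposition 4.3.** *If k = 2, then R(Ω) ≥ 0.*

*Proof.* Move Ω so that its moments lie in the Lorentzian plane spanned by the moments of S(v). Let M^± and M^{*±} in ℝ² be the null components of the two pairs of moments. Write a·b for aᵀBb. Then

$$Q(\Omega)=M^+\cdot M^-,\qquad Q^*=M^{*+}\cdot M^{*-}.$$

As p varies, the ray through m sweeps out the rays strictly between M⁺ and M⁻, or their common ray if they are parallel. The same holds for m*. If the two families of rays meet, then δ(Ω) = 0 and Proposition 4.2 applies.

Otherwise the determinants det(M^{*+},M⁺) and det(M^{*−},M⁻) have nonnegative product. The Binet–Cauchy identity then gives

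$$Q^*Q(\Omega)\ge(M^{*+}\cdot M^-)(M^{*-}\cdot M^+).$$

The standard bubble minimizes Σ⟨c_i*,M_i⟩ at the given volumes, by (7). Applying this to all boosts of Ω gives

$$\tau\,M^{*+}\cdot M^-+\tau^{-1}M^{*-}\cdot M^+\ge2Q^*\qquad(\tau>0).$$

Optimizing in τ shows that the product above is at least (Q*)². Hence Q(Ω) ≥ Q*. ∎

## 5. Conclusion, and what remains

*Proof of Theorem 1.* Apply Proposition 4.2 to each lift, or Proposition 4.3 when k = 2, and insert the result in Proposition 3.1. ∎

*Proof of Corollary 2.* Lifts of a standard bubble are standard, so they have zero defect. If all lifts of Ω have zero defect, then

$$P(\Omega)-I(v)\ge\operatorname{avg}D(\theta)\ge0 .$$

Equality forces D(θ) = 0 for some θ. Then Ω is a Euclidean standard bubble in that model, and hence a hyperbolic one. ∎

The remaining question involves no surfaces and only finitely many variables.

**Theorem 3.** *Fix k ≤ 4. Suppose that for every v and every k×3 matrix x there are a, λ ∈ ℝ^k such that the rows of (a,x) are future timelike and*

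$$\lambda\cdot v-\Phi(aa^T-xx^T,\lambda)-\tfrac12a^TF^*a+\tfrac12\operatorname{tr}(x^TF^*x)\ \ge\ \tfrac16I(v),\tag{10}$$

*where F\* belongs to S(v). Then for all volumes the standard k-bubble is the unique cluster of least area in ℍ³.*

*Proof.* Given a cluster with moments (m,Z), take x = BZ. By (7), the left side of (10) is at most

$$a\cdot m-\tfrac12a^TF^*a-\tfrac12\operatorname{tr}(Z^TBZ)\le\tfrac12Q(\Omega).$$

So R ≥ 0 for every cluster. Proposition 3.1 and the Euclidean theorem finish the proof, as in Corollary 2. ∎

We have not proved (10) for k = 3 or 4. The proof of Proposition 4.2 establishes the analogous inequality with the diagonal matrix Λ in place of F* in the term aᵀF*a. With F* there, (9) would have to be replaced by F − F* ≥ 0, which can fail.
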